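\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{problem}{Problem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}
\title[Smooth Sequences of Subquadratic Growth]{The $L^1$ Ergodic Theorem for Generic Smooth Sequences of Subquadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<c<2$. We prove that if $c_1,\dots,c_d$ are sufficiently many distinct exponents slightly below $c$, then for almost every $\xi\in\mathbb R^d$ the sequence
\[ a_n=\lfloor n^c+\xi_1n^{c_1}+\dots+\xi_dn^{c_d}\rfloor \]
is universally $L^1$-good: the averages $\frac1M\sum_{n\le M}T^{a_n}f$ converge almost everywhere for every measure-preserving system and every integrable $f$. The term $n^c$ may be replaced by any Hardy field function of growth exponent $c$.

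Work of Urban--Zienkiewicz, Mirek and Krause--Sun gave smooth examples of exponent less than $7/6$. Our examples fill the whole range below the squares, along which convergence in $L^1$ fails. The unperturbed case $\xi=0$ is not covered.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns pointwise convergence of ergodic averages of integrable functions along sparse sets of times. By a \emph{measure-preserving system} we mean a $\sigma$-finite measure space $(X,\mu)$ with a measure-preserving map $T:X\to X$. A sequence $\{a_n\}$ is \emph{universally $L^1$-good} if
\[ A_Mf:=\frac1M\sum_{n\le M}T^{a_n}f,\qquad T^kf:=f\circ T^k, \]
converges almost everywhere for every such system and every $f\in L^1(X)$.

Rosenblatt and Wierdl \cite{RW} conjectured that no sequence of zero Banach density has this property. Buczolich \cite{Buc} found a counterexample, and Urban and Zienkiewicz \cite{UZ} found one given by a formula, namely $\lfloor n^c\rfloor$ with $1<c<1.001$. On the other hand, Buczolich and Mauldin \cite{BM} proved that the squares are not universally $L^1$-good. These results leave the following question.

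\begin{problem}\label{prob}
For which $1<c<2$ are the integer parts of a smooth function that grows like $t^c$ universally $L^1$-good?
\end{problem}

For $f\in L^2$ there is no obstruction in this range \cite{BKQW}. For $f\in L^1$, Mirek \cite{M} treated $c<30/29$, allowing slowly varying factors (see also \cite{D}), and Krause and Sun \cite{KS} treated $\lfloor n^c\rfloor$ for $c<7/6$. Faster growth has been reached by sequences that are far from smooth. Random sets with independent selectors are almost surely good for exponents $c<2$ by LaVictoire \cite{L}, and for $c=2$ by Burstein, Catani and Krause \cite{BCK}. Christ \cite{Ch} obtained examples of arbitrarily high polynomial growth from finite fields.

We show that the answer to Problem \ref{prob} is generically ``all of them''. We work with the following class of functions, see \cite[\S1.8]{BGT}.

\begin{definition}
A smooth, eventually positive function $h$ on $[1,\infty)$ is \emph{smoothly varying of index $c$} if, for every $j\ge1$,
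\[ \lim_{t\to\infty}\frac{t^jh^{(j)}(t)}{h(t)}=c(c-1)\cdots(c-j+1). \]
\end{definition}

For $1<c<2$ this includes $t^c$, $t^c(\log 2t)^\beta$, and every smooth Hardy field function with $\log h(t)/\log t\to c$. Adding lower powers of $t$ preserves the class. At most finitely many of the integers $\lfloor h(n)\rfloor$ are negative, and we replace those by $0$.

Our main result is a maximal inequality.

\begin{theorem}\label{t:main}
For every $1<c<2$ there are $\gamma>0$ and $d\in\mathbb N$ with the following property. Let $h_0$ be smoothly varying of index $c$, let $c_1,\dots,c_d\in(c-\gamma,c)$ be distinct, and put
\[ h_\xi(t):=h_0(t)+\xi_1t^{c_1}+\dots+\xi_dt^{c_d},\qquad a_n:=\lfloor h_\xi(n)\rfloor. \]
Then for Lebesgue almost every $\xi\in\mathbb R^d$ there is $C<\infty$ such that
\[ \big\|\sup_M|A_Mf|\big\|_{L^{1,\infty}(X)}\le C\|f\|_{L^1(X)} \]
in every measure-preserving system.
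\end{theorem}

The pointwise ergodic theorem follows.

\begin{theorem}\label{t:ptwise}
In the setting of Theorem \ref{t:main}, $\{a_n\}$ is universally $L^1$-good for almost every $\xi$. The limit of $A_Mf$ is the limit of the Birkhoff averages of $f$.
\end{theorem}

Thus \emph{every} smoothly varying function of index $c\in(1,2)$ becomes good after almost every lower-order perturbation from a fixed finite-dimensional space. Here is a special case.

\begin{cor}\label{c:poly}
Let $1<c<2$ and let $q$ be a sufficiently large integer. For almost every real polynomial $P$ of degree $q$ with positive leading coefficient, the sequence $\lfloor P(n^{c/q})\rfloor$ is universally $L^1$-good.
\end{cor}

These are metric statements, and they fall short of a complete solution of Problem \ref{prob}. They decide no individual value of $\xi$, so they say nothing new about $\lfloor n^c\rfloor$ itself. We also do not pursue the variational estimates of \cite{KS}.

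\subsection{Proof Strategy}
The arguments of \cite{UZ,M,KS} rest on the counting function
\[ r(x)=|\{(n,m):n,m\approx D,\ h(m)-h(n)=x+O(1)\}|, \]
whose mean value is $\lambda\approx D^{2-c}$. They require an asymptotic formula for $r(x)$ at \emph{every} large $x$. This amounts to counting lattice points within $D^{1-c}$ of a curve of length $D$. For $c\ge3/2$ the main term is at most $D^{1/2}$, which is the conjectured size of the error term in the circle problem.

In Section \ref{s:CZ} we show that less is needed. An upper bound for $r$ suffices, and it may fail as long as the total excess is $O(D)$. Since $r$ has total mass about $D^2$, we need an upper tail estimate with failure probability slightly below $1/D$. The second moment can give only $1/\lambda$.

The parameters $\xi$ make distant parts of the curve nearly independent. On a short arc, however, only a few degrees of freedom remain, and the curve can cling to a rational line or parabola. In Section \ref{s:ex} we therefore use a broad--narrow dichotomy, in the spirit of Bourgain and Guth \cite{BG}.
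\begin{itemize}
\item If the excess is spread over many separated arcs, we perturb those arcs independently and multiply the resulting variance bounds.
\item If the excess lies on a short arc, we expose its lattice points one at a time. Counting degrees of freedom gives at best probability $1/D$, at every scale, which is just too weak. The missing power of $D$ comes from curvature, which limits the number of candidates for the last points exposed.
\end{itemize}

\section{Preliminaries}

Throughout, $c$, $h_0$ and $c_1,\dots,c_d$ are fixed, $h=h_\xi$, and $D$ is a large power of $2$. We put
\[ N:=h_0(D),\qquad \lambda:=D^2/N,\qquad \rho:=\tfrac12\min\{c-1,2-c\}\le\tfrac14. \]
Smooth variation implies that $h(Ds)/N\to s^c$ with all derivatives, uniformly for $s$ in compact subsets of $(0,\infty)$ and for bounded $\xi$. In particular $h'(t)\approx N/D$ and $h''(t)\approx1/\lambda$ for $t\approx D$. Moreover $N=D^{c+o(1)}$ grows geometrically with $\log D$, and
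\begin{equation}\label{e:lambda} D^\rho\le\lambda\le D^{1-\rho}. \end{equation}
We fix the following constants, which depend only on $c$:
\begin{gather*}
\gamma:=\rho/100,\qquad j_1:=\lceil16/\rho\rceil,\qquad K_1:=\lceil10/\rho\rceil,\qquad \gamma_1:=\gamma/(j_1K_1)^2,\\
j_0:=\lceil2/\gamma_1\rceil+2,\qquad \eta:=\frac{\gamma}{j_0(j_0+2)},\qquad K:=\lceil5/\eta\rceil,\qquad d:=2K.
\end{gather*}
Note that $K\ge\max\{j_0,j_1K_1\}$.

We use van der Corput's estimate \cite[Theorem 2.2]{GK}: if $|F''|\approx\Lambda$ on an interval $I$ of length $O(\ell)$, where $\ell\ge1$, then
\begin{equation}\label{e:vdc} \Big|\sum_{k\in I}e(F(k))\Big|\lesssim\ell\Lambda^{1/2}+\Lambda^{-1/2}. \end{equation}
The next two bounds are classical; the second goes back to Jarn\'ik, see \cite{Hux}.

\begin{lemma}\label{l:near}
Let $F$ be as above and let $0<\Delta\le1$. The number of integers $k\in I$ with $\|F(k)\|\le2\Delta$ is at most a constant times each of
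\begin{align}
&\ell\Delta+\ell(\Lambda/\Delta)^{1/2}+(\Delta/\Lambda)^{1/2},\label{e:nearA}\\
&(1+\ell\Lambda^{1/3}+\ell\Delta)\big(1+(\Delta/\Lambda)^{1/2}\big).\label{e:nearB}
\end{align}
\end{lemma}
\begin{proof}
We may assume $\Delta<1/100$. With $J=\lfloor1/(4\Delta)\rfloor$, the Fej\'er kernel gives
\begin{equation}\label{e:fejer} \mathbf 1_{\|y\|\le2\Delta}\lesssim\frac1J\sum_{|a|<J}\Big(1-\frac{|a|}J\Big)e(ay). \end{equation}
Applying \eqref{e:vdc} to $aF$ for $a\ne0$ gives \eqref{e:nearA}.

Three lattice points $(k,n)$ with $|n-F(k)|\le2\Delta$, whose first coordinates lie in an interval of length $\ell'$, span a triangle of area $O(\Lambda\ell'^3+\Delta\ell')$. They are therefore collinear if $\ell'$ is a small multiple of $\min\{\Lambda^{-1/3},\Delta^{-1}\}$. The set on which $F$ is within $2\Delta$ of a given affine function consists of at most two intervals of length $O((\Delta/\Lambda)^{1/2})$. Covering $I$ by intervals of length $\ell'$ gives \eqref{e:nearB}.
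\end{proof}

\begin{lemma}\label{l:sep}
Let $\sigma$ be a positive measure on $\mathbb R$ of mass $S$, and suppose that every closed interval of length $2\tau$ has mass at most $S/(2j)$. Then for each $i\le j$ the set of $\tau$-separated $i$-tuples has $\sigma^{\otimes i}$-measure at least $(S/2)^i$.
\end{lemma}
\begin{proof}
Choose the points one at a time. At each step at most half of the mass is excluded.
\end{proof}

\subsection{Notation}
We write $e(t)=e^{2\pi it}$, $\tilde g(x)=g(-x)$ and $y_+=\max\{y,0\}$. For a real number $y$, $\|y\|$ is its distance to $\mathbb Z$. The Hardy--Littlewood maximal operator on $\mathbb R$ is $M_{\mathrm{HL}}$.

\subsection{Asymptotic Notation}
Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $c$, $h_0$, the $c_i$, and a bound for $\xi$. In Section \ref{s:CZ} they may also depend on the constant in \eqref{e:hyp}.

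\section{Calder\'on--Zygmund Theory}\label{s:CZ}

Fix $w\in C_c^\infty((1/2,4))$ with $\mathbf 1_{[1,2]}\le w\le1$. Let $\psi:=\frac14\mathbf 1_{[-2,2]}$, so that
\[ \Psi(y):=\psi*\psi(y)=\tfrac14(1-|y|/4)_+. \]
For $x\in\mathbb R$ define
\[ r_D(x):=\sum_{n,m}w(n/D)w(m/D)\Psi(h(m)-h(n)-x), \]
and let $\bar r_D(x)$ be the same expression with both sums replaced by integrals. Both functions are even and vanish for $|x|>20N$.

The following criterion uses the $L^2$ method of Fefferman \cite{Fef} and Christ \cite{C88}, in the form adapted to sparse sequences in \cite{UZ,L,Ch}. Its useful features are that the hypothesis is one-sided and that it allows the term $e_D$.

\begin{proposition}\label{p:weak}
Suppose that for all large $D$ there is $e_D\ge0$ such that
\begin{equation}\label{e:hyp}
r_D(x)\le\bar r_D(x)+e_D(x)+C\lambda\big(D^{-\eta}+\mathbf 1_{|x|\le CD}\big),\qquad\int e_D\le CD.
\end{equation}
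Then $f\mapsto\sup_M\frac1M\sum_{n\le M}|f(\cdot-a_n)|$ is of weak type $(1,1)$ on $\mathbb Z$.
\end{proposition}

\begin{proof}
Define kernels on $\mathbb R$, supported in $[0,20N]$, by
\[ \mu_D:=\frac1D\sum_nw(n/D)\psi(\cdot-h(n)),\qquad \nu_D:=\frac1D\int w(t/D)\psi(\cdot-h(t))\,dt, \]
and put $\mathcal E_D:=\mu_D-\nu_D$. Let $f\ge0$ and $F(y):=f(\lfloor y\rfloor)$. For $y\in[x,x+1)$ we have $f(x-a_n)\le4\,\psi*F(y-h(n))$. Finitely many values of $n$ are harmless. By a dyadic decomposition and homogeneity, it is therefore enough to show, for a suitable constant $C'$, that
\begin{equation}\label{e:goal} |\{\sup_D\mu_D*F>C'\}|\lesssim\|F\|_1. \end{equation}

We have $\nu_D=O(1/N)$ and $\nu_D'=O(1/N^2)$. Comparing the sum in $\mu_D$ with the corresponding integral gives $\mu_D*\tilde\nu_D=\nu_D*\tilde\nu_D+O(1/(ND))$. Hence
\[ \mathcal E_D*\tilde{\mathcal E}_D=D^{-2}(r_D-\bar r_D)+O(1/(ND)), \]
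and \eqref{e:hyp} yields
\begin{equation}\label{e:kernel}
\mathcal E_D*\tilde{\mathcal E}_D(x)\le D^{-2}e_D(x)+O(N^{-1})\big(D^{-\eta}\mathbf 1_{|x|\le20N}+\mathbf 1_{|x|\le CD}\big).
\end{equation}

Let $Q$ range over the maximal dyadic intervals on which $F$ has mean greater than $1$. Then $\int_QF\le2|Q|$, $\sum|Q|\le\|F\|_1$, and $F\le1$ off $\bigcup Q$. Put
\[ \Omega:=\{M_{\mathrm{HL}}F>1\}\cup\bigcup_Q3Q\cup\bigcup_D\big(\operatorname{supp}\mu_D+\{F>D\}\big). \]
The set $\{F>D\}$ is a union of unit intervals, and $\operatorname{supp}\mu_D$ is a union of $O(D)$ intervals of length $4$. So $|\Omega|\lesssim\|F\|_1+\sum_DD|\{F>D\}|\lesssim\|F\|_1$. Let
\[ F_D:=F\,\mathbf 1_{F\le D}\sum_{|Q|\le20N}\mathbf 1_Q. \]
Since $\nu_D*F\lesssim M_{\mathrm{HL}}F$, off $\Omega$ we have
\[ \mu_D*F\le O(1)+\mu_D*F_D\le O(1)+|\mathcal E_D*F_D|. \]
Thus \eqref{e:goal} will follow from Chebyshev's inequality once we show that
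\begin{equation}\label{e:sq} \sum_D\|\mathcal E_D*F_D\|_2^2\lesssim\|F\|_1. \end{equation}

For $R>0$ we have
\[ \iint_{|y-y'|\le R}F_D(y)F_D(y')\,dy\,dy'\lesssim\sum_{|Q|\le20N}|Q|\,(|Q|+R). \]
Indeed, by symmetry we may assume that $y\in Q$ and $y'\in Q'$ with $|Q'|\le|Q|$, and the intervals $Q'$ that can occur for a given $Q$ have total length $O(|Q|+R)$. As $F_D\ge0$, the one-sided bound \eqref{e:kernel} and Young's inequality now give
\[ \|\mathcal E_D*F_D\|_2^2\lesssim\frac1D\int_{F\le D}F^2+\sum_{|Q|\le20N}|Q|\Big(D^{-\eta}+\frac{|Q|}N+\frac DN\Big). \]
Summing the geometric series in $D$ proves \eqref{e:sq}.
\end{proof}

\section{Examples}\label{s:ex}

We verify \eqref{e:hyp} for almost every $\xi$. We first prove a tail estimate for lattice points near the graph of a random polynomial, and then reduce to it.

\subsection{Random Polynomials}
Let $\lambda\le L\lesssim D$, and let $\delta\le1/2$ satisfy $\delta\approx\lambda/L$. Let $I$ be a set of at most $D^{-\eta}L$ consecutive integers. Fix $k_0\in I$ and put $t_k:=(k-k_0)/L$.

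Let $\mathcal P$ be the space of real polynomials of degree less than $K$, and let $|P|_\infty$ be the largest absolute value of a coefficient of $P$. Fix $P_*\in\mathcal P$ with $|P_*|_\infty\lesssim D$ and $|P_*''(0)|\approx D$. Put
\[ A:=D^{1-\gamma},\qquad\mathcal B(R):=\{P\in\mathcal P:|P-P_*|_\infty\le RA\}, \]
and let $dP$ denote $A^{-K}$ times Lebesgue measure on the coefficients. All radii $R$ below are $O(1)$. So $\mathcal B(R)$ has measure $O(1)$, and for $P\in\mathcal B(R)$,
\begin{equation}\label{e:curv} |P''(t)|\approx D\qquad(|t|\le D^{-\eta}). \end{equation}
Finally, let
\[ W(y):=(1-\|y\|/\delta)_+,\qquad Z(P):=\sum_{k\in I}W(P(t_k)). \]
The function $W$ has mean $\delta$ and Lipschitz constant $O(D)$.

\begin{proposition}\label{p:tail}
With $V_0:=\lambda D^{-2\eta}$, we have
\[ \int_{\mathcal B(R)}\big(Z(P)-\delta|I|-V_0\big)_+\,dP\lesssim_R\lambda L^{-1}D^{-\gamma}. \]
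\end{proposition}

\begin{proof}
Since $Z\lesssim D$, it suffices to show that for every $V\ge V_0$ the set
\[ \{P\in\mathcal B(R):Z(P)>\delta|I|+V\} \]
has measure
\begin{equation}\label{e:tail} \lesssim(V_0/V)\,L^{-1}D^{-2\gamma}. \end{equation}
Note that $V\ge D^{\rho/2}$. Call $k\in I$ a \emph{hit} if $\|P(t_k)\|\le\delta$. Lengths and separations below refer to the variable $t$.

We shall use the following consequence of translation invariance. If $\Xi\ge0$, and $U\in\mathcal P$ is random with $|U|_\infty\le R'A$, then
\begin{equation}\label{e:perturb} \int_{\mathcal B(R)}\Xi(P)\,dP\le\int_{\mathcal B(R+R')}\mathbb E\,\Xi(P+U)\,dP. \end{equation}

\medskip\noindent\emph{Step 1: the broad case.}
Divide $I$ into $O(D^{\rho/2})$ blocks $J$, each consisting of at most $LD^{-\rho/2}$ consecutive integers. Choose $k_J\in J$ and write $t_J=t_{k_J}$. Let $P_J$ be the Taylor polynomial of $P$ at $t_J$ of degree less than $K_1$, so that $P(t_k)=P_J(t_k)+O(D^{-4})$ for $k\in J$. Put
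\[ X_J(P):=\Big(\sum_{k\in J}W(P_J(t_k))-\delta|J|\Big)_+. \]
If $Z>\delta|I|+V$, then $\sum_JX_J\ge V/2$. Let $\tau_0:=D^{-\gamma_1}$, and apply Lemma \ref{l:sep} to the masses $X_J$ placed at the points $t_J$. There are two possibilities. The first is that
\begin{equation}\label{e:broad} \sum_{t_{J_1},\dots,t_{J_{j_1}}\ \tau_0\text{-separated}}X_{J_1}\cdots X_{J_{j_1}}\ge(V/4)^{j_1}. \end{equation}
The second is that some interval of length $2\tau_0$ carries mass $\gtrsim V$. Since the blocks are shorter than $\tau_0$, this implies that
\begin{equation}\label{e:narrow} \text{some interval of length $\tau_0$ contains $\gtrsim V$ hits.} \end{equation}

We bound the measure of the event \eqref{e:broad}. Fix a separated tuple of blocks. Choose independent uniform variables $\alpha_i\in[0,1]$ and $\beta_i\in[0,D^{-2\gamma}]$, for $i\le j_1$. By Hermite interpolation there is a polynomial $U$ of degree less than $j_1K_1$ with
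\[ U_{J_i}(t)=\alpha_i+\beta_iL(t-t_{J_i})\qquad(i\le j_1). \]
The confluent Vandermonde determinant of this problem is $\gtrsim\tau_0^{(j_1K_1)^2}=D^{-\gamma}$ in absolute value. So Cramer's rule gives $|U|_\infty\lesssim D^\gamma(1+D^{-2\gamma}L)\lesssim A$.

For fixed $P$, the variables $X_{J_i}(P+U)$ are independent. If $\beta_i$ were uniform on $[0,1]$, the numbers $\alpha_i+\beta_i(k-k_{J_i})$, $k\in J_i$, would be uniform and pairwise independent modulo $1$. We would then have $\mathbb EX_{J_i}^2\le\delta|J_i|$. Restricting the range of $\beta_i$ costs at most a factor $D^{2\gamma}$, so
\[ \mathbb EX_{J_i}(P+U)\le D^\gamma(\delta|J_i|)^{1/2}. \]
By Cauchy--Schwarz and \eqref{e:lambda},
\[ \sum_JD^\gamma(\delta|J|)^{1/2}\lesssim D^{\gamma+\rho/4}\lambda^{1/2}\le V_0D^{-\rho/8}. \]
By \eqref{e:perturb} and Markov's inequality, the event \eqref{e:broad} has measure
\[ \lesssim\big(V_0D^{-\rho/8}/V\big)^{j_1}\le(V_0/V)D^{-2}, \]
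which is acceptable for \eqref{e:tail}.

\medskip\noindent\emph{Step 2: selecting a scale in the narrow case.}
Suppose that \eqref{e:narrow} holds, and let $\theta:=D^{-\eta}$. If an interval of length $\tau$ contains $S$ hits, then by Lemma \ref{l:sep} one of two things happens. Either it contains at least $(S/2)^j$ $\theta\tau$-separated $j$-tuples of hits for every $j\le j_0$, or it has a subinterval of length $\theta\tau$ with at least $S/(4j_0)$ hits.

Start from $\tau=\tau_0$ and iterate. An interval of length $\tau$ contains at most $\tau L+1$ hits, so the process stops after $O(1/\eta)$ steps, having lost only a constant factor. We obtain one of $O(1)$ scales $\tau=\tau_0\theta^i$, with $\ell:=\tau L\gtrsim D^{\rho/2}$, such that
\begin{equation}\label{e:many} \Sigma_j(P)\gtrsim V^j\qquad(j\le j_0). \end{equation}
Here $\Sigma_j(P)$ is the number of \emph{admissible} $j$-tuples of hits, meaning those with
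\[ \theta\tau\le|t_{k_a}-t_{k_b}|\le\tau\qquad(a\ne b). \]
Fix such a scale $\tau$.

\medskip\noindent\emph{Step 3: exposing the hits.}
Put
\[ \Delta_j:=A\tau^{j-1},\qquad\Delta_j':=\max\{\Delta_j,\delta\},\qquad f_j:=\frac{\mathcal N(\Delta_j')}{L\min\{1,\Delta_j'\}}. \]
Here $\mathcal N(\Delta)$ is the largest possible number of $k\in I$ that lie within $\ell$ of a given integer and satisfy $\|P(t_k)\|\le2\Delta$. The maximum is taken over $P\in\mathcal B(R_*)$, with $R_*=O(1)$ large enough for what follows. We claim that, for $j\le j_0$,
\begin{equation}\label{e:moment} \int_{\mathcal B(R)}\Sigma_j\,dP\lesssim\theta^{-j_0^2}\lambda^jf_2\cdots f_j. \end{equation}

For $j=1$, apply \eqref{e:perturb} with $U$ a uniform constant in $[0,1]$. For $j\ge2$, fix an admissible tuple $(k_1,\dots,k_{j-1})$ of elements of $I$, and take
\[ U(t)=\beta\prod_{a<j}(t-t_{k_a}),\qquad\beta\text{ uniform in }[-A,A]. \]
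Adding $U$ does not change whether $k_1,\dots,k_{j-1}$ are hits. If $k$ completes the tuple admissibly, then $U(t_k)$ is uniform on $[-b,b]$ for some $b\in[\theta^{j_0}\Delta_j,\Delta_j]$. So $k$ can be a hit for $P+U$ only if $\|P(t_k)\|\le2\Delta_j'$. In that case it is a hit with probability
\[ \lesssim\min\Big\{1,\frac{\delta}{\min\{1,b\}}\Big\}\lesssim\frac{\theta^{-j_0}\delta}{\min\{1,\Delta_j'\}}. \]
Summing over $k$, and then over the tuples, \eqref{e:perturb} gives
\[ \int_{\mathcal B(R)}\Sigma_j\,dP\lesssim\theta^{-j_0}\lambda f_j\int_{\mathcal B(R+O(1))}\Sigma_{j-1}\,dP. \]
This proves \eqref{e:moment} by induction.

Recall that $\lambda=\theta^{-2}V_0$ and $\theta^{-j_0(j_0+2)}=D^\gamma$. By Markov's inequality, for each $j\le j_0$ the event \eqref{e:many} has measure $\lesssim(V_0/V)D^\gamma f_2\cdots f_j$. It remains to find $j\le j_0$ with
\begin{equation}\label{e:product} f_2\cdots f_j\lesssim L^{-1}D^{-3\gamma}. \end{equation}

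\medskip\noindent\emph{Step 4: the gain from curvature.}
The trivial bound $\mathcal N\lesssim\ell$ gives
\begin{equation}\label{e:trivial} f_j\lesssim\tau/\min\{1,\Delta_j\}. \end{equation}
Since $\tau\le D^{-\gamma_1}$, we have $\Delta_{j_0}<D^{-4\gamma}$. We distinguish three cases.

\smallskip\noindent\emph{Case (i): $L\le D^{1-4\gamma}$.}
Take the least $j$ with $\Delta_j<1$. Then \eqref{e:trivial} gives $f_2\cdots f_j\lesssim\tau^{j-1}/\Delta_j=1/A$, which implies \eqref{e:product}.

\smallskip
In the remaining cases $L>D^{1-4\gamma}$, and it suffices to obtain the bound $D^{-1-3\gamma}$. By \eqref{e:curv}, Lemma \ref{l:near} applies to $k\mapsto P(t_k)$ with $\Lambda=D/L^2\le D^{-1+8\gamma}$.

\smallskip\noindent\emph{Case (ii): $\tau\ge D^{-1/2+2\gamma}$.}
Let $\Delta_*:=D^{-4\gamma}$. For $\Delta_*\le\Delta\le1$ we have $\Lambda\le\Delta^3$ and $\tau\ge(D\Delta)^{-1/2}$, so \eqref{e:nearA} gives $\mathcal N(\Delta)\lesssim\ell\Delta$. By the monotonicity of $\mathcal N$, it follows that
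\[ f_j\lesssim\tau\max\{1,\Delta_*/\Delta_j\}. \]
For the least $j$ with $\Delta_j<\Delta_*$ we get $f_2\cdots f_j\lesssim\Delta_*/A=D^{-1-3\gamma}$.

\smallskip\noindent\emph{Case (iii): $\tau<D^{-1/2+2\gamma}$.}
We take $j=4$. Since $\ell\gtrsim D^{\rho/2}$, we have $A\tau\ge1$. So \eqref{e:trivial} gives
\[ f_2f_3\lesssim\max\{\tau^2,1/A\}\le D^{-1+4\gamma}. \]
Write $\Delta=\Delta_4'=\max\{A\tau^3,\delta\}$. By \eqref{e:lambda} we have $\Delta\lesssim D^{4\gamma-\rho}$ and $\Delta/\Lambda\gtrsim L\lambda/D\ge1$. Also $\ell\Lambda^{1/3}\lesssim\tau D^{2/3}$. Hence \eqref{e:nearB} gives
\[ f_4\lesssim\frac{1+\tau D^{2/3}+\tau D\Delta}{(D\Delta)^{1/2}}. \]
For the first term we use $D\Delta\gtrsim\lambda$. For the second we use
\[ D\Delta\ge(DA\tau^3)^{2/3}(D\delta)^{1/3}\gtrsim\tau^2D^{(4-2\gamma)/3}\lambda^{1/3}. \]
For the third we use the upper bounds on $\tau$ and $\Delta$. Since $\rho=100\gamma$, we obtain
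\[ f_4\lesssim\lambda^{-1/2}+D^{\gamma/3}\lambda^{-1/6}+D^{4\gamma-\rho/2}\lesssim D^{-7\gamma}. \]
This proves \eqref{e:product}, and hence \eqref{e:tail}.
\end{proof}

\subsection{Smooth Examples}

\begin{proposition}\label{p:generic}
For almost every $\xi\in\mathbb R^d$, the function $h=h_\xi$ satisfies \eqref{e:hyp}.
\end{proposition}

\begin{proof}
Fix $B\ge1$, and let $\xi$ be uniform in $[-B,B]^d$. Let $C_0$ be a large constant. By symmetry we consider $0\le x\le20N$. Put
\[ y:=x/N,\qquad L:=yD=x\lambda/D, \]
and write $m=n+k$ in the definition of $r_D$.

\medskip\noindent\emph{Step 1: small $x$.}
Let $x\le C_0D$, so that $L\lesssim\lambda$. The terms with $k=0$ contribute $O(D\Psi(x))$, which we put into $e_D$. Every other contributing term has $1\le k\approx L$. For fixed $k$, the derivative of $h(n+k)-h(n)$ in $n$ is $\approx k/\lambda$, so $O(1+\lambda/k)$ values of $n$ contribute. The total is $O(\lambda)$, as \eqref{e:hyp} allows.

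From now on $x>C_0D$, so that $\lambda\le L\lesssim D$.

\medskip\noindent\emph{Step 2: the curve.}
Write $h(Ds)=Nu(s)$, where
\[ u(s)=\frac{h_0(Ds)}N+\sum_{i=1}^dq_is^{c_i},\qquad q_i:=\frac{\xi_iD^{c_i}}N. \]
The vector $q$ is uniform in a centred box whose sides tend to $0$ and are at least $D^{-\gamma}$. Cover this box by cubes $\mathcal Q$ of side $D^{-\gamma}$, whose total volume is at most $2^d$ times that of the box.

With $n=Ds$ and $k=L\kappa$, we have $h(n+k)-h(n)=x\,\Phi_u(s,\kappa)$, where
\[ \Phi_u(s,\kappa):=\frac{u(s+y\kappa)-u(s)}y=\kappa\int_0^1u'(s+y\kappa z)\,dz. \]
The last expression is smooth in $y\in[0,20]$, including $y=0$. For $s,\kappa\approx1$, both partial derivatives of $\Phi_u$ are positive and $\approx1$.

For the model function $u(s)=s^c$, the equation $\Phi_u=1$ reads $\kappa=\chi_y(s)$, where
\[ \chi_y(s):=\frac{(s^c+y)^{1/c}-s}y,\qquad\chi_0(s):=\frac{s^{1-c}}c. \]
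This function is smooth in $(s,y)$. It satisfies $\chi_y'<0$ and
\[ \chi_y''(s)=(c-1)s^{c-2}(s^c+y)^{1/c-2}>0. \]
Let $g_y$ be its inverse, and let $\mathcal R_y:=\chi_y([1/3,5])$.

For large $D$, the implicit function theorem shows that $\Phi_u=1$ defines a function $s=g(\kappa)$ on a neighbourhood of $\mathcal R_y$. As $D\to\infty$, the function $g$ and its derivatives in $(\kappa,q)$ converge to those obtained on replacing $h_0(Ds)/N$ by $s^c$ and setting $q=0$. The convergence is uniform in $y$ and in $q\in\bigcup\mathcal Q$. In particular $|g''|\approx1$.

Every pair $(n,k)$ contributing to $r_D(x)$ or $\bar r_D(x)$ has $k/L$ in $\mathcal R_y$, at distance $\gtrsim1$ from its endpoints. It also satisfies $|n-G(k)|\lesssim D/x$, where $G(k):=Dg(k/L)$.

Divide the integers in $L\mathcal R_y$ into $O(D^\eta)$ sets $I$ of at most $D^{-\eta}L$ consecutive integers. Fix a cube $\mathcal Q$, a point $q_*\in\mathcal Q$, and a point $k_0=L\kappa_0$ in each $I$. Let $q\in\mathcal Q$, let $k$ be a real number within $1$ of $I$, and let $|n-G(k)|\lesssim1$. Then
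\begin{align*}
w(n/D)w((n+k)/D)&=\omega_I+O(D^{-\eta}),\\
h(n+k)-h(n)-x&=\Theta_I\,(1+O(D^{-\eta}))\,(n-G(k)).
\end{align*}
Here $\omega_I\in[0,1]$ and $\Theta_I\approx x/D=L/\lambda$ are the weight and the $n$-derivative at the base point $(k_0,q_*)$. They do not depend on $q\in\mathcal Q$.

Put $\delta_I:=4\Theta_I^{-1}(1+CD^{-\eta})$ with $C$ large. We have $\delta_I\le1/2$ if $C_0$ is large. Let $P_I\in\mathcal P$ be the Taylor polynomial
\[ P_I(t):=D\sum_{i<K}g^{(i)}(\kappa_0)\frac{t^i}{i!}, \]
so that $G(k)=P_I(t_k)+O(D^{-4})$ for $k\in I$. Let $Z_I$ be the sum $Z(P_I)$ formed with $\delta=\delta_I$. Summing and integrating in $n$, respectively, gives
\begin{align*}
r_D(x)&\le\frac14\sum_I(\omega_I+CD^{-\eta})Z_I+O(D^{-2}),\\
\bar r_D(x)&=\frac14\sum_I\omega_I\delta_I|I|+O(\lambda D^{-\eta}).
\end{align*}
Therefore, with a constant $C_1$ independent of $x$ and $\mathcal Q$,
\begin{equation}\label{e:excess}
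e_D(x):=\big(r_D(x)-\bar r_D(x)-C_1\lambda D^{-\eta}\big)_+\le\sum_I\big(Z_I-\delta_I|I|-V_0\big)_+.
\end{equation}

\medskip\noindent\emph{Step 3: the distribution of $P_I$.}
Let $P_*$ be the value of $P_I$ at $q_*$. It satisfies $|P_*|_\infty\lesssim D$ and $|P_*''(0)|\approx D$. We claim that if $q$ is uniform in $\mathcal Q$, then $P_I$ takes values in $\mathcal B(R)$ for some $R=O(1)$, and has density $O(1)$ with respect to $dP$. The first assertion holds because the map $q\mapsto P_I/D$ has bounded differential.

For the second, consider the limit of this differential as $D\to\infty$. It sends $v(s)=\sum\dot q_is^{c_i}$ to the first $K$ Taylor coefficients at $\kappa_0$ of
\[ \kappa\mapsto-\frac{\Phi_v(g_y(\kappa),\kappa)}{\partial_s\Phi_{s^c}(g_y(\kappa),\kappa)}. \]
We show that this linear map is onto. The denominator is smooth and positive, so it can be ignored. By Rolle's theorem, a nonzero combination of $d$ distinct powers has at most $d-1$ positive zeros, counted with multiplicity. So $v$ can be chosen to solve any Hermite interpolation problem on $(0,\infty)$ with at most $d=2K$ conditions. Let $s_0=g_y(\kappa_0)$.
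\begin{itemize}
\item If $y=0$, the numerator is $\kappa v'(g_0(\kappa))$. We have $g_0'\ne0$, and we may prescribe $v'(s_0),\dots,v^{(K)}(s_0)$.
\item If $y>0$, the numerator is $y^{-1}\big(v(g_y(\kappa)+y\kappa)-v(g_y(\kappa))\big)$. The function $g_y(\kappa)+y\kappa=(g_y(\kappa)^c+y)^{1/c}$ has nonzero derivative. We may make $v$ vanish to order $K$ at $s_0$, and prescribe its first $K$ Taylor coefficients at $s_0+y\kappa_0$.
\end{itemize}
In both cases the map is onto. It depends continuously on $(y,\kappa_0)$ in a compact set, so it always has a $K\times K$ minor of size $\gtrsim1$.

Freeze the other $d-K$ coordinates of $q$. On the resulting slice of $\mathcal Q$, the differential of $q\mapsto P_I/D$ is within $o(1)$ of a fixed matrix with bounded inverse. So this map is injective, with Jacobian $\gtrsim1$. The slice has side $D^{-\gamma}=A/D$, and the claim follows.

\medskip\noindent\emph{Step 4: conclusion.}
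Apply Proposition \ref{p:tail} to each term of \eqref{e:excess}, and average over the cubes. This gives
\[ \mathbb E\,e_D(x)\lesssim D^{\eta-\gamma}\lambda/L=D^{1+\eta-\gamma}/x. \]
Hence
\[ \mathbb E\sum_D\frac1D\int_{C_0D}^{20N}e_D(x)\,dx\lesssim\sum_DD^{\eta-\gamma}\log D<\infty. \]
The series inside the expectation is therefore finite for almost every $\xi\in[-B,B]^d$. Together with Step 1, this proves \eqref{e:hyp} for such $\xi$. Finally let $B\to\infty$.
\end{proof}

\section{Pointwise Convergence}

Propositions \ref{p:weak} and \ref{p:generic} give the weak type inequality on $\mathbb Z$ for almost every $\xi$. Calder\'on's transference principle \cite{Cal} then gives Theorem \ref{t:main}.

It remains to prove convergence on a dense class. This is standard and holds for every $\xi$ (compare \cite{BKQW}). We include the argument because we allow general $h_0$.

\begin{lemma}\label{l:fourier}
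Uniformly in $|\vartheta|\le1/2$ and in intervals $I\subset[D,2D]$,
\[ \sum_{n\in I}e(\vartheta\lfloor h(n)\rfloor)=\int_Ie(\vartheta\lfloor h(t)\rfloor)\,dt+O(D^{1-\rho/16}). \]
\end{lemma}
\begin{proof}
For $|\beta|\le D^{\rho/2}$ we have
\begin{equation}\label{e:sumint} \sum_{n\in I}e(\beta h(n))=\int_Ie(\beta h(t))\,dt+O(D^{1-\rho/4}). \end{equation}
Indeed, if $|\beta|N\le D^{3/4}$, then the integrand has total variation $O(D^{3/4})$. Otherwise $D^{-5/4}\le|\beta|/\lambda\le D^{-\rho/2}$. The sum is then $O(D^{1-\rho/4})$ by \eqref{e:vdc}, and the integral is $O(D^{1/4})$ by integration by parts.

Write $e(\vartheta\lfloor y\rfloor)=e(\vartheta y)e(-\vartheta\{y\})$, and replace the second factor by its Fej\'er mean of degree $J\approx D^{\rho/8}$. The pointwise error is $O(J^{-1/2}+\mathbf 1_{\|y\|\le J^{-1/2}})$. By \eqref{e:fejer} and \eqref{e:sumint}, it contributes $O(DJ^{-1/2})$ to both sides. Applying \eqref{e:sumint} to each of the $O(J)$ remaining frequencies completes the proof.
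\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ptwise}]
Let $f\in L^1(X)\cap L^\infty(X)$. Choose $t_0$ so that $h(t_0)\in\mathbb N$ and $h$ is increasing and convex on $[t_0,\infty)$. Put
\[ B_Mf:=\frac1M\int_{t_0}^MT^{\lfloor h(t)\rfloor}f\,dt. \]
The weight of $T^mf$ in this integral is bounded, and it is nonincreasing for $m\ge h(t_0)$. By Abel summation and Birkhoff's theorem, $B_Mf$ converges almost everywhere to the Birkhoff limit.

Lemma \ref{l:fourier}, summed over dyadic blocks, and von Neumann's inequality for the isometry $T$ give
\[ \|A_Mf-B_Mf\|_{L^2(X)}\lesssim M^{-\rho/16}\|f\|_{L^2(X)}. \]
So for each $\epsilon>0$, $A_Mf$ converges almost everywhere to the same limit along $M=\lfloor(1+\epsilon)^j\rfloor$. Between consecutive such times, $A_Mf$ changes by $O(\epsilon\|f\|_\infty)+o(1)$. Letting $\epsilon\to0$ through a sequence gives convergence along all $M$.

Theorem \ref{t:main} and the maximal ergodic theorem extend both the convergence and the identification of the limit to all $f\in L^1(X)$.
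\end{proof}

\begin{proof}[Proof of Corollary \ref{c:poly}]
Let $q>cd/\gamma$. Take $c_i=c(1-i/q)$ for $1\le i\le d$, and let $h_0$ be the sum of the other terms of $P(t^{c/q})$. The set of polynomials for which the weak type inequality holds on $\mathbb Z$ is Borel, since the inequality can be tested on countably many functions. By Fubini's theorem and Theorem \ref{t:main}, this set has full measure. The preceding proof applies to each of its elements.
\end{proof}

\end{document}
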